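\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{The critical exponent in global weighted gradient estimates for quasilinear parabolic equations on Reifenberg flat domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the exponents $p\le2$ for which solutions of
$$u_t-\dv(A(x,t,\nabla u))=\dv(F)$$
on a Reifenberg flat domain satisfy $\|\M(|\nabla u|^p)\|_{L^{q,s}_w}\le C\|\M(|F|^p)\|_{L^{q,s}_w}$ for $\A_\infty$ weights. The nonlinearity is strongly monotone, has linear growth and small mean oscillation in $x$, and need not be Lipschitz. If $k\in(0,1)$ is its distortion, the estimate holds for $p>1+k$ and fails in general for $p\le 1+k$. It follows that $\nabla u$ is controlled by $F$ in $L^{q,s}_w$ for $q>1+k$ and $w\in\A_{q/(1+k)}$, and that neither condition can be relaxed. The proof rests on the exact range of $L^r$ gradient estimates for linear parabolic equations with measurable coefficients, which we obtain in every dimension.
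\end{abstract}

\section{Introduction and main results}

This article deals with gradient estimates below the energy exponent for the problem
\begin{equation}\label{P}
\left\{\begin{array}{ll}
u_t-\dv(A(x,t,\nabla u))=\dv(F)&\text{in }\Omega_T=\Omega\times(0,T),\\
u=0&\text{on }(\partial\Omega\times(0,T))\cup(\Omega\times\{0\}).
\end{array}\right.
\end{equation}
Here $\Omega\subset\R^N$ is a bounded domain, $N\ge2$, and $A:\R^N\times\R\times\R^N\to\R^N$ is a Carath\'eodory function such that
\begin{gather}
|A(x,t,\zeta)|\le\Lambda_1|\zeta|,\label{growth}\\
\langle A(x,t,\zeta)-A(x,t,\xi),\zeta-\xi\rangle\ge\Lambda_2|\zeta-\xi|^2\label{mono}
\end{gather}
for a.e.\ $(x,t)$ and all $\zeta,\xi$, with $\Lambda_1,\Lambda_2>0$. We measure the distortion of $A$ by a number $k\in[0,1)$ for which, with some $\Lambda_0>0$,
\begin{equation}\label{dist}
|A(x,t,\zeta)-\Lambda_0\zeta|\le k\,|A(x,t,\zeta)+\Lambda_0\zeta|.
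\end{equation}
This is not an additional restriction. Expanding the squares shows that \eqref{growth} and \eqref{mono} imply \eqref{dist} with
\begin{equation}\label{k0}
\Lambda_0=\Lambda_1,\qquad k=k_0:=\sqrt{\frac{\Lambda_1-\Lambda_2}{\Lambda_1+\Lambda_2}} .
\end{equation}
For uniqueness only, we shall use the two-point version
\begin{equation}\label{dist2}
|A(x,t,\zeta)-A(x,t,\xi)-\Lambda_0(\zeta-\xi)|\le k\,|A(x,t,\zeta)-A(x,t,\xi)+\Lambda_0(\zeta-\xi)|.
\end{equation}
It holds with the constants \eqref{k0} if $A$ is $\Lambda_1$-Lipschitz in $\zeta$. The word \emph{data} refers to $N,\Lambda_0,\Lambda_1,\Lambda_2,k$. We put $K=\frac{1+k}{1-k}$, $T_0=\operatorname{diam}(\Omega)+T^{1/2}$ and
$$Q_\rho(x,t)=B_\rho(x)\times(t-\rho^2,t),\qquad \tilde Q_\rho(x,t)=B_\rho(x)\times(t-\rho^2/2,t+\rho^2/2).$$

A \emph{weak solution} of \eqref{P} is a function $u\in L^1(0,T;W^{1,1}_0(\Omega))$ with
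$$\iint_{\Omega_T}\big(-u\varphi_t+\langle A(x,t,\nabla u)+F,\nabla\varphi\rangle\big)\,dxdt=0\qquad\forall\varphi\in C^1_c(\Omega\times[0,T)).$$
For $F\in L^2$ there is exactly one weak solution in $L^2(0,T;H^1_0(\Omega))$, which we call the \emph{energy solution}. Both $u$ and $F$ are extended by zero outside $\Omega_T$.

The domain $\Omega$ is \emph{$(\delta,R_0)$-Reifenberg flat} if, for each $x\in\partial\Omega$ and $0<r\le R_0$, there are orthonormal coordinates centred at $x$ in which
$$B_r\cap\{x_N>\delta r\}\subset B_r\cap\Omega\subset B_r\cap\{x_N>-\delta r\}.$$
Let $\overline A_B(t,\zeta)=\fint_BA(x,t,\zeta)\,dx$. The mean oscillation of $A$ in $x$ is
$$[A]^{R_0}=\sup_{(y,s),\,0<r\le R_0}\fint_{Q_r(y,s)}\Theta(A,B_r(y))\,dxdt,\qquad
\Theta(A,B)(x,t)=\sup_{\zeta\neq0}\frac{|A(x,t,\zeta)-\overline A_B(t,\zeta)|}{|\zeta|}.$$
No regularity in $t$ is involved.

The maximal function $\M$ and the Muckenhoupt classes $\A_q$ are taken with respect to the cylinders $\tilde Q_\rho$, with $\M$ centred. For $w\in\A_\infty$, the symbol $[w]_{\A_\infty}$ stands for a pair $(C_w,\nu)$ such that $w(S)\le C_w(|S|/|Q|)^\nu w(Q)$ for all such cylinders $Q$ and all measurable $S\subset Q$. The weighted Lorentz quasi-norm is
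$$\|g\|_{L^{q,s}_w(\Omega_T)}=q^{1/s}\big\|\lambda\, w(\{|g|>\lambda\}\cap\Omega_T)^{1/q}\big\|_{L^s((0,\infty),\,d\lambda/\lambda)}.$$

Q.-H. Nguyen \cite[Theorem 1.1]{N15} proved estimate \eqref{main} below for $p=2$, assuming also that $|A_\zeta|\le\Lambda_1$. Our main result removes this assumption and lowers the exponent as far as possible.

\begin{theorem}\label{T1}
Assume \eqref{growth}--\eqref{dist}. Let $1+k<p\le2$, $w\in\A_\infty$, $0<q<\infty$ and $0<s\le\infty$. There is $\delta=\delta(\text{data},p,q,s,[w]_{\A_\infty})>0$ with the following property. If $\Omega$ is $(\delta,R_0)$-Reifenberg flat and $[A]^{R_0}\le\delta$ for some $R_0>0$, then for every $F\in L^p(\Omega_T,\R^N)$ problem \eqref{P} has a weak solution $u\in L^p(0,T;W^{1,p}_0(\Omega))$, and every such solution satisfies
\begin{equation}\label{main}
\|\M(|\nabla u|^p)\|_{L^{q,s}_w(\Omega_T)}\le C\|\M(|F|^p)\|_{L^{q,s}_w(\Omega_T)}.
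\end{equation}
The constant $C$ depends only on the data, $p,q,s,[w]_{\A_\infty}$ and $T_0/R_0$. Under \eqref{dist2} the solution is unique in this class.
\end{theorem}

As a consequence, the conditions $q>2$ and $w\in\A_{q/2}$ of \cite[Theorem 1.2]{N15} improve as follows.

\begin{theorem}\label{T2}
Assume \eqref{growth}--\eqref{dist}. Let $1+k<q<\infty$, $0<s\le\infty$ and $w\in\A_{q/(1+k)}$. There is $\delta=\delta(\text{data},q,s,[w]_{\A_{q/(1+k)}})>0$ with the following property. If $\Omega$ is $(\delta,R_0)$-Reifenberg flat, $[A]^{R_0}\le\delta$ and $|F|\in L^{q,s}_w(\Omega_T)$, then \eqref{P} has a weak solution with $|\nabla u|\in L^{q,s}_w(\Omega_T)$, and every such solution satisfies
\begin{equation}\label{main2}
\|\nabla u\|_{L^{q,s}_w(\Omega_T)}\le C\|F\|_{L^{q,s}_w(\Omega_T)}.
\end{equation}
Here $C$ depends on the same quantities as $\delta$ and on $T_0/R_0$. Under \eqref{dist2} the solution is unique in this class.
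\end{theorem}

The number $1+k$ is critical in both theorems, even when $\Omega$ is a ball and $A$ depends only on $\zeta$.

\begin{theorem}\label{T3}
Let $0<k<1$, $\Lambda_0>0$ and
$$A(\zeta)=\Lambda_0(\Phi(\zeta_1),\zeta_2,\dots,\zeta_N),\qquad \Phi(\tau)=\max\{K\tau,\tau/K\}.$$
Then $A$ satisfies \eqref{growth}--\eqref{dist} and \eqref{dist2}, with $\Lambda_1=\Lambda_0K$ and $\Lambda_2=\Lambda_0/K$. On any $\Omega_T$, each of the following statements is false, even for solutions $u\in C_c^\infty(\Omega_T)$ with $F$ bounded.
\begin{description}
\item[a.] For some $1<p\le1+k$, one has $\|\nabla u\|_{L^p(\Omega_T)}\le C\|F\|_{L^p(\Omega_T)}$.
\item[b.] For some $1<p\le 1+k$, estimate \eqref{main} holds with $w\equiv1$, $q=1$, $s=\infty$.
\item[c.] For some $1\le p<1+k$ and $q=s>p$, estimate \eqref{main2} holds for all $w\in\A_{q/p}$, with $C$ bounded when $[w]_{\A_{q/p}}$ is bounded.
\end{description}
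\end{theorem}

For example, suppose that $A_\zeta$ is symmetric with eigenvalues in $[\Lambda_2,\Lambda_1]$. Then \eqref{dist2} holds with $\Lambda_0=\sqrt{\Lambda_1\Lambda_2}$ and $K=\sqrt{\Lambda_1/\Lambda_2}$. The map in Theorem \ref{T3} is of this type, so the exact threshold for this class is
$$1+k=\frac{2\sqrt{\Lambda_1}}{\sqrt{\Lambda_1}+\sqrt{\Lambda_2}}.$$
Without symmetry, the threshold $1+k$ is optimal in terms of $k$, but we do not claim that $1+k_0$ is the best one expressible through $\Lambda_1/\Lambda_2$ alone.

The value $1+k$ comes from a linear result. Let $\E$ be the set of measurable matrix fields $a(x,t)$ such that $\zeta\mapsto a\zeta$ satisfies \eqref{dist}, and consider
\begin{equation}\label{L}
u_t-\dv(a\nabla u)=\dv(F),\qquad u(0)=0.
\end{equation}
We write $r^*=\max\{r,r/(r-1)\}$, and $1/k=\infty$ if $k=0$.

\begin{theorem}\label{T4}
Let $a\in\E$ and $1+k<r<1+1/k$.
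\begin{description}
\item[a.] In $\R^N\times(0,T)$, $N\ge1$, the energy solution of \eqref{L} with $F\in L^2\cap L^r$ satisfies
$$\|\nabla u\|_{L^r}\le\frac{(1+k)\,r^*}{2\Lambda_0\,(1-k(r^*-1))}\,\|F\|_{L^r}.$$
\item[b.] There is $\delta=\delta(N,\Lambda_0,k,r)>0$ such that, if $\Omega$ is $(\delta,R_0)$-Reifenberg flat and $F\in L^r(\Omega_T,\R^N)$, then \eqref{L} has a unique weak solution in $L^r(0,T;W^{1,r}_0(\Omega))$, and
$$\|\nabla u\|_{L^r(\Omega_T)}\le C(N,\Lambda_0,k,r,T_0/R_0)\|F\|_{L^r(\Omega_T)}.$$
\end{description}
\end{theorem}

For $N=1$ and $\kappa\le a\le1/\kappa$, the range in part \textbf{a} is $\frac2{1+\kappa}<r<\frac2{1-\kappa}$. Dong and Li \cite{DL} showed that the estimate fails at both endpoints, proved it for $|r-2|<c\kappa$, and left the exact range open.

We now compare with other work. For linear equations with coefficients of small mean oscillation, all $q>1$ and $w\in\A_q$ are admissible \cite{DK,N17}. Results in the full range of exponents are also known for asymptotically linear nonlinearities \cite{BDS,BBS}. Theorem \ref{T3} shows that this does not extend to general $A$. For general nonlinearities, weighted estimates reaching the natural exponent are proved in \cite{AP,AB}, and solutions slightly below it are studied in \cite{KL,ABK}. These papers allow $p$-Laplacian growth, and the distance they gain below the natural exponent is small and unspecified. In the planar elliptic theory, the interval $(1+k,1+1/k)$ is known from \cite{AIS,AFS}. Schikorra and Vincent \cite{SV} show that Calder\'on--Zygmund estimates fail for small exponents for a wide class of planar elliptic equations that are not asymptotically linear. Our counterexample uses the staircase laminates of \cite{AFS}, as do \cite{SV} and \cite{DL}.

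The main outside input is the recent proof of Iwaniec's conjecture by Agazzi et al.\ \cite{Ag}, who also announce sharp results for elliptic equations in all dimensions. Lemma \ref{proj} and the pointwise inequality \eqref{pt} are theirs, in different notation. We apply their projection on each time slice. The time derivative then becomes the derivative of a squared distance, which has the right sign. The reduction of Theorem \ref{T4}a to an operator norm follows the elliptic scheme of \cite{AIS,IS}. Finally, we write the nonlinear equation as a linear one and split its solution accordingly, which allows a comparison argument without any modulus of continuity for $A$.

\section{Linear parabolic equations in the whole space}

We begin with the algebra of the class $\E$.

\begin{lemma}\label{alg}
If $a\in\E$, then $c=(a-\Lambda_0I)(a+\Lambda_0I)^{-1}$ has norm at most $k$, and
$$|a\zeta|\le\Lambda_0K|\zeta|,\qquad\langle a\zeta,\zeta\rangle\ge\Lambda_0K^{-1}|\zeta|^2 .$$
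The class $\E$ is invariant under transposition and orthogonal conjugation. If $E,B$ are measurable vector fields with $|B-\Lambda_0E|\le k|B+\Lambda_0E|$, then $B=aE$ for some $a\in\E$.
\end{lemma}

\begin{proof}
Take $\Lambda_0=1$. By \eqref{dist}, $a+I$ is injective and $|c|\le k$; conversely, these two properties give \eqref{dist}. The two factors of $c$ commute, so the invariances follow. With $y=(a+I)\zeta$ we have $2a\zeta=y+cy$ and $2\zeta=y-cy$, which gives the bounds. For the last assertion, put $c=(B-E)\otimes(B+E)/|B+E|^2$, with $c=0$ where $B+E=0$, and $a=(I-c)^{-1}(I+c)$.
\end{proof}

For $\lambda>0$, let $P_\lambda$ be the nearest point projection of $L^2(\R^N)$ onto the closed convex set $\mathcal K_\lambda$ of its $\lambda$-Lipschitz elements. The next lemma is the whole-space form of the projection lemma in \cite{Ag}.

\begin{lemma}\label{proj}
Let $f$ be a Schwartz function, $v=P_\lambda f$ and $h=f-v$. Then $v,h\in H^1(\R^N)$ and $\int\langle\nabla v,\nabla h\rangle\,dx\ge0$. At almost every point, either $\nabla v=\nabla f$ or $|\nabla v|=\lambda$.
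\end{lemma}

\begin{proof}
The projection is characterized by
\begin{equation}\label{vi}
\int h(\tilde v-v)\,dx\le0\qquad\forall\tilde v\in\mathcal K_\lambda .
\end{equation}
Let $\tau$ be a translation. Adding \eqref{vi} for $\tilde v=\tau v$ and for $\tilde v=\tau^{-1}v$ gives $\int(\tau h-h)(\tau v-v)\,dx\ge0$. In particular $\|\tau v-v\|_{L^2}\le\|\tau f-f\|_{L^2}$, so $v\in H^1$. Passing to the limit in difference quotients gives the integral inequality.

On $\{h=0\}$ we have $\nabla v=\nabla f$ a.e. Suppose that $h(x_0)>0$ and that $v$ is differentiable at $x_0$ with $|\nabla v(x_0)|<\lambda'<\lambda$. On a small ball $B_\rho(x_0)$ we have $h>0$ and $v\ge v(x_0)-\lambda'|x-x_0|$. Fix $0<\epsilon<(\lambda-\lambda')\rho$, and replace $v$ in this ball by $\max\{v,v(x_0)+\epsilon-\lambda|x-x_0|\}$. The result belongs to $\mathcal K_\lambda$ and violates \eqref{vi}. The case $h(x_0)<0$ is symmetric.
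\end{proof}

For $G\in L^2(\R^N\times(0,T),\R^N)$, let $u$ be the energy solution of $u_t-\Delta u=\dv(G)$, $u(0)=0$, and set $SG=G+2\nabla u$.

\begin{proposition}\label{S}
For $1<r<\infty$ and $G\in L^2\cap L^r$, we have $\|SG\|_{L^r}\le(r^*-1)\|G\|_{L^r}$.
\end{proposition}

\begin{proof}
For $r=2$ this follows from the energy identity. The adjoint of $S$ is conjugate to $S$ by time reversal. By duality and density we may therefore take $r>2$ and $G\in C_c^\infty(\R^N\times(0,T))$. Put
$$E=\nabla u,\qquad B=E+G,\qquad X=\tfrac12|B+E|=\tfrac12|SG|,\qquad Y=\tfrac12|B-E|=\tfrac12|G|,$$
so that $u_t=\dv(B)$. Define
$$\psi_\lambda=\big((X-\lambda)^2-Y^2\big)\chi_{\{X+Y>\lambda\}}.$$
For each $t$ let $v=P_\lambda u(t)$ and $h=u(t)-v$. We claim that, for a.e.\ $x$,
\begin{equation}\label{pt}
\langle B-\nabla v,E-\nabla v\rangle\ge\psi_\lambda .
\end{equation}
Where $|\nabla v|=\lambda$, the left side is at least $X^2-Y^2-2\lambda X+\lambda^2=(X-\lambda)^2-Y^2$. This quantity is nonnegative when $X+Y\le\lambda$, so \eqref{pt} holds. Where $\nabla v=E$, the left side vanishes and $X-Y\le|E|\le\lambda$. If moreover $X+Y>\lambda$, then $|X-\lambda|\le Y$. Hence $\psi_\lambda\le0$, and the claim is proved.

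The functional $f\mapsto\frac12\|f-P_\lambda f\|_{L^2}^2$ is of class $C^1$ on $L^2$, with gradient $f-P_\lambda f$. By Lemma \ref{proj} and \eqref{pt},
$$\frac{d}{dt}\frac12\int h^2dx=\int hu_t\,dx=-\int\langle B,\nabla h\rangle\,dx\le-\int\langle B-\nabla v,\nabla h\rangle\,dx\le-\int\psi_\lambda\,dx .$$
Since $h(0)=0$, we obtain $\iint\psi_\lambda\,dxdt\le0$ for every $\lambda>0$.

As in \cite{BM}, we now integrate in $\lambda$. A direct computation gives
$$\int_0^\infty\psi_\lambda\lambda^{r-3}d\lambda=\frac{2}{r(r-1)(r-2)}\,U,\qquad U=(X-(r-1)Y)(X+Y)^{r-1}.$$
Fubini's theorem applies because $X,Y\in L^r$, and it yields $\iint U\le0$. Burkholder's elementary inequality \cite{Bu}
$$X^r-(r-1)^rY^r\le r(1-1/r)^{r-1}U\qquad(X,Y\ge0,\ r\ge2)$$
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}a]
Rescaling time, we assume $\Lambda_0=1$. The function $u$ solves the heat equation with datum $G=(a-I)\nabla u+F\in L^2$, and $SG=(a+I)\nabla u+F$. With $c$ as in Lemma \ref{alg}, it follows that
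$$G=cSG+(I-c)F .$$
The operator $cS$ has norm at most $k$ on $L^2$ and at most $k(r^*-1)<1$ on $L^r$. So the Neumann series for $G$ converges in both spaces, and
$$\|G\|_{L^r}\le\frac{1+k}{1-k(r^*-1)}\|F\|_{L^r}.$$
It remains to use $2\nabla u=SG-G$.
\end{proof}

\section{Interior and boundary estimates}

In this section, local solutions are $L^2$ in time with values in $H^1$. Test functions depending on the solution are justified by Steklov averaging. We write $\|g\|_{r,Q}=(\fint_Q|g|^r)^{1/r}$ and $\vartheta=1+2/N$. We recall the parabolic Sobolev inequality
\begin{equation}\label{sob}
\|W\|_{L^{2\vartheta}}^2\le C\Big(\sup_t\int W^2dx+\iint|\nabla W|^2dxdt\Big).
\end{equation}

\subsection{Interior estimates}

\begin{lemma}\label{intlin}
Let $a\in\E$ and $2<r<1+1/k$. If $V_t=\dv(a\nabla V)$ in $Q_R$, then
$$\|\nabla V\|_{r,Q_{R/2}}\le C(N,\Lambda_0,k,r)\|\nabla V\|_{2,Q_R}.$$
\end{lemma}

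\begin{proof}
Take $R=1$. Subtract a constant from $V$. The Poincar\'e inequality for solutions and the local maximum estimate \cite[Chapter VI]{Li} then give $\|V\|_{L^\infty(Q_{3/4})}\le C\|\nabla V\|_{L^2(Q_1)}$.

Suppose that $\nabla V\in L^l(Q_\rho)$ with $2\le l<r$ and $1/2<\rho\le3/4$. Define $l_1$ by $\frac1{l_1}=\max\{\frac1r,\frac1l-\frac1{N+3}\}$. Let $\eta$ be a cutoff function for $Q_\rho$ vanishing near its parabolic boundary. Let $h$ solve
$$h_t-\Delta h=V\eta_t-\langle a\nabla V,\nabla\eta\rangle$$
in $\R^N$, with zero initial value. The gradient of the heat kernel belongs to $L^\gamma(\R^N\times(0,1))$ for $1\le\gamma<\frac{N+2}{N+1}$. By Young's inequality, $\nabla h\in L^2\cap L^{l_1}$. The function $\eta V-h$ solves \eqref{L} with $F=(a-I)\nabla h-Va\nabla\eta$. Theorem \ref{T4}a gives
$$\|\nabla(\eta V)\|_{L^{l_1}}\le C\|\nabla V\|_{L^l(Q_\rho)}+C\|\nabla V\|_{L^2(Q_1)}.$$
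Starting from $l=2$, we reach $r$ in finitely many steps.
\end{proof}

The next lemma needs no bound on the derivative of the nonlinearity. For elliptic variational problems, such estimates go back at least to Fonseca and Fusco \cite{FF}.

\begin{lemma}\label{intlip}
Let $A_0(t,\zeta)$ satisfy \eqref{growth} and \eqref{mono}. If $V_t=\dv(A_0(t,\nabla V))$ in $Q_R$, then
$$\|\nabla V\|_{L^\infty(Q_{R/2})}\le C(N,\Lambda_1,\Lambda_2)\|\nabla V\|_{2,Q_R}.$$
\end{lemma}

\begin{proof}
Take $R=1$ and set $I_l(\rho)=\|\max_i|\partial_iV|\|_{L^l(Q_\rho)}$. Let $l\ge2$ and $1/2\le\rho<\rho'\le1$, and suppose that $I_l(\rho')<\infty$. For a coordinate vector $e$ and small $h>0$, put
$$g=\frac{V(x+he,t)-V(x,t)}h,\qquad G=\int_0^1A_0(t,\nabla V(x+\tau he,t))\,d\tau .$$
Then $\partial_eG$ is the difference quotient of $A_0(t,\nabla V)$. Hence
$$g_t=\dv(\partial_eG),\qquad\langle\partial_eG,\nabla g\rangle\ge\Lambda_2|\nabla g|^2 .$$
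Let $\eta$ be a cutoff function between $Q_\rho$ and $Q_{(\rho+\rho')/2}$. We test with $\eta^2\phi(g)$, where $\phi(g)=g\min\{|g|,L\}^{l-2}$. In the term containing $\nabla\eta$ we move $\partial_e$ off $G$:
$$\Big|\int\langle\partial_eG,\nabla(\eta^2)\rangle\phi(g)\,dx\Big|\le\int|G|\big(|D^2(\eta^2)||\phi(g)|+2\eta|\nabla\eta|\phi'(g)|\nabla g|\big)dx .$$
We absorb the factor $|\nabla g|$ by Young's inequality and let $L\to\infty$. For $W=\eta|g|^{l/2}$ this gives
$$\sup_t\int W^2dx+\iint|\nabla W|^2\le\frac{Cl^2}{(\rho'-\rho)^2}\iint_{\operatorname{supp}\eta}\big(|g|^l+|G||g|^{l-1}+|G|^2|g|^{l-2}\big).$$
On $\operatorname{supp}\eta$ we have $\|g\|_{L^l}\le I_l(\rho')$ and $\|G\|_{L^l}\le\Lambda_1\sqrt N\,I_l(\rho')$. So the last integral is at most $CI_l(\rho')^l$, with $C$ independent of $l$. Apply \eqref{sob}, let $h\to0$ and sum over $e$:
$$I_{l\vartheta}(\rho)\le\big(Cl^2(\rho'-\rho)^{-2}\big)^{1/l}I_l(\rho').$$
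Iteration with $l=2\vartheta^j$ and radii $\frac12+2^{-j-1}$ proves the lemma.
\end{proof}

\subsection{Boundary estimates}

We first treat a flat boundary. Let $Q_R^+=Q_R(0,t_0)\cap\{x_N>0\}$.

\begin{lemma}\label{flat}
Lemmas \ref{intlin} and \ref{intlip} remain true for solutions in $Q_R^+$ which vanish on $\{x_N=0\}$ and are extended by zero to $Q_R$.
\end{lemma}

\begin{proof}
For Lemma \ref{intlin} use odd reflection, which preserves $\E$ by Lemma \ref{alg}.

For Lemma \ref{intlip}, take $R=1$. We show that
\begin{equation}\label{slope}
|V|\le Lx_N\ \text{ in }Q^+_{3/4},\qquad L=C\|\nabla V\|_{L^2(Q_1^+)}.
\end{equation}
Let $L_j=(1-2^{-j})L$, $V_j=(V-L_jx_N)_+$ and $\rho_j=\frac34+2^{-j-2}$. Let $\eta_j$ be a cutoff function between $Q_{\rho_{j+1}}$ and $Q_{\rho_j}$. Since $A_0(t,L_je_N)$ does not depend on $x$, we may subtract it from the flux. On $\{V_j>0\}$ the new flux $b$ satisfies
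$$\langle b,\nabla V_j\rangle\ge\Lambda_2|\nabla V_j|^2,\qquad|b|\le\Lambda_1(|\nabla V_j|+2L_j).$$
Testing with $\eta_j^2V_j$ gives
$$Y_j:=\sup_t\int(\eta_jV_j)^2dx+\iint|\nabla(\eta_jV_j)|^2\le C4^j\iint_{Q_{\rho_j}^+}(V_j^2+L_jV_j).$$
In particular $Y_0\le C\|\nabla V\|_{L^2(Q_1^+)}^2$, by Poincar\'e's inequality.

On $S_j=\{V_{j+1}>0\}\cap Q^+_{\rho_{j+1}}$ we have $\eta_jV_j/x_N>2^{-j-1}L$. Hardy's inequality therefore gives $|S_j|\le C4^jL^{-2}Y_j$. By \eqref{sob} and H\"older's inequality,
$$\iint_{S_j}V_{j+1}^2\le CY_j|S_j|^{\frac2{N+2}},\qquad\iint_{S_j}V_{j+1}\le CY_j^{1/2}|S_j|^{\frac12+\frac1{N+2}}.$$
Thus $y_j=Y_j/L^2$ satisfies
$$y_{j+1}\le C\,16^j\Big(y_j^{1+\frac2{N+2}}+y_j^{1+\frac1{N+2}}\Big).$$
If the constant in \eqref{slope} is large enough, then $y_0$ is small and $y_j\to0$. This gives $V\le Lx_N$ in $Q^+_{3/4}$. The same argument applies to $-V$, and \eqref{slope} follows.

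Now let $(x,t)\in Q_{1/2}^+$ and $\rho=x_N/8$. Caccioppoli's inequality and \eqref{slope} give $\|\nabla V\|_{2,Q_\rho(x,t)}\le CL$. We conclude by applying Lemma \ref{intlip} in $Q_\rho(x,t)$.
\end{proof}

From here until the end of Section 4, $\Omega$ is $(\delta,R_0)$-Reifenberg flat with $\delta\le1/16$. Both $\Omega$ and its complement then occupy a fixed proportion of each ball of radius at most $R_0$ centred on $\partial\Omega$. By Poincar\'e's inequality in such balls and a cutoff argument, a function of $W^{1,r}(\R^N)$ that vanishes a.e.\ outside $\Omega$ belongs to $W^{1,r}_0(\Omega)$.

The following Gehring type estimate follows from \cite[Lemmas 2.2 and 2.6]{N15} by a covering argument.

\begin{lemma}\label{RH}
There are $\theta>2$ and $C$, depending only on $N,\Lambda_0,k$, with the following property. Let $a\in\E$, $y\in\R^N$, $t_0\le T$ and $0<\rho\le R_0$. If $v$ is the energy solution of \eqref{L} in $\Omega_T$ for a datum vanishing in $Q_{2\rho}(y,t_0)$, then
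$$\|\nabla v\|_{\theta,Q_\rho(y,t_0)}\le C\|\nabla v\|_{1,Q_{2\rho}(y,t_0)}.$$
\end{lemma}

We put $\sigma=\frac12-\frac1\theta$. Fix $x_0\in\Omega$, $0<t_0\le T$ and $0<\rho\le R_0/60$, and let $Q^*=Q_{60\rho}(x_0,t_0)$. We choose a ball $B_R(y)$ and a set $D$ as follows.
\begin{itemize}
\item If $B_{2\rho}(x_0)\subset\Omega$, take $y=x_0$, $R=2\rho$ and $D=B_R(y)$.
\item Otherwise, take $R=12\rho$ and $x_1\in\partial\Omega$ with $|x_1-x_0|<2\rho$. Use the Reifenberg coordinates at $x_1$ on the scale $4R$, and move the origin to $y=x_1+4\delta Re_N$. Then
$$B_{2R}\cap\{x_N>0\}\subset\Omega\cap B_{2R}\subset\{x_N>-8\delta R\}.$$
Take $D=B_R\cap\{x_N>0\}$.
\end{itemize}
Write $Q_r=Q_r(y,t_0)$ and $D_R=D\times(t_0-R^2,t_0)$. In both cases
$$Q_\rho(x_0,t_0)\subset Q_{R/2}\subset Q_{4R}\subset Q^*.$$

\begin{lemma}\label{comp}
Let $a\in\E$. Let $v$ be the energy solution of \eqref{L} in $\Omega_T$ for a datum vanishing in $Q^*$, and let $\ell\ge\|\nabla v\|_{1,Q^*}$. Let $A_0(x,t,\zeta)$ satisfy \eqref{growth} and \eqref{mono}. Then there is a solution $V$ of $V_t=\dv(A_0(x,t,\nabla V))$ in $D_R$, vanishing on the flat part of the boundary if there is one, whose zero extension satisfies
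$$\|\nabla V\|_{2,Q_R}\le C\ell,\qquad\fint_{Q_R}\langle a\nabla v-A_0(x,t,\nabla V),\nabla v-\nabla V\rangle\le C\delta^\sigma\ell^2.$$
The constant $C$ depends only on the data.
\end{lemma}

\begin{proof}
We treat the boundary case; in the interior case take $\omega\equiv1$ and $\Sigma=\emptyset$ below. Let $\tau=8\delta R$, $\Sigma=Q_{2R}\cap\{|x_N|<\tau\}$ and $b=a\nabla v$. Lemma \ref{RH} and H\"older's inequality give
\begin{equation}\label{strip}
\|\nabla v\|_{\theta,Q_{2R}}\le C\ell,\qquad\|\nabla v\|_{L^2(\Sigma)}\le C\delta^\sigma\ell|Q_R|^{1/2}.
\end{equation}
Choose a smooth function $\omega(x_N)$ with $\omega=0$ for $x_N\le0$, $\omega=1$ for $x_N\ge\tau$, and $0\le\omega'\le2/\tau$. Since $v=0$ in $Q_{2R}\cap\{x_N\le-\tau\}$, Poincar\'e's inequality on vertical segments gives
\begin{equation}\label{cut}
\|\nabla(\omega v)-\nabla v\|_{L^2(D_R)}+\|\omega b-b\|_{L^2(D_R)}\le C\|\nabla v\|_{L^2(\Sigma)}.
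\end{equation}

In $D_R$ we have $(\omega v)_t=\dv(\omega b)-\omega'b_N$. By the theory of monotone operators, there is a solution $V$ of the $A_0$-equation with $V=\omega v$ on the parabolic boundary of $D_R$. Test the difference of the two equations with $\phi=\omega v-V$. Since $\|\phi\|_{L^2(D_R\cap\Sigma)}\le\tau\|\nabla\phi\|_{L^2(D_R)}$, we get
\begin{equation}\label{en}
\iint_{D_R}\langle\omega b-A_0(x,t,\nabla V),\nabla\phi\rangle\le-\iint_{D_R}\omega'b_N\phi\le C\|\nabla v\|_{L^2(\Sigma)}\|\nabla\phi\|_{L^2(D_R)}.
\end{equation}
By the growth and coercivity of $A_0$, this implies $\|\nabla V\|_{L^2(D_R)}\le C\|\nabla v\|_{L^2(Q_{2R})}$, which is the first estimate.

By \eqref{cut}, replacing $\omega b$ by $b$ and $\nabla\phi$ by $\nabla v-\nabla V$ on the left of \eqref{en} costs at most $C\|\nabla v\|_{L^2(\Sigma)}\|\nabla v\|_{L^2(Q_{2R})}$. On $Q_R\setminus D_R$ we have $\nabla V=0$, and $\nabla v$ vanishes there outside $\Sigma$. The second estimate now follows from \eqref{strip}.
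\end{proof}

\section{Global integral gradient bounds}

We shall use the following good-$\lambda$ lemma twice, once for the linear problem and once for the nonlinear one. It is a variant of the arguments of Caffarelli and Peral \cite{CP} and Shen \cite{Sh}. Let $r_0=\min\{R_0,\sqrt T\}/600$.

\begin{lemma}\label{good}
Let $f,g\ge0$ be integrable and vanish outside $\Omega_T$. Let $1<\gamma\le\infty$, $C_0,C_1\ge1$ and $\varepsilon,\delta_1\in(0,1]$. Assume the following.
\begin{description}
\item[(H1)] $\fint_{\tilde Q_\rho(z)}f\le C_1\M g(z)$ for all $z\in\Omega_T$ and $\rho\ge r_0$.
\item[(H2)] Let $\lambda>0$, $x_0\in\Omega$, $0<t_0\le T$ and $0<\rho\le R_0/60$ be such that $\fint_{Q^*}f\le\lambda$ and $\fint_{Q^*}g\le\delta_1\lambda$. Then $f\le f_1+f_2$ on $Q=Q_\rho(x_0,t_0)$, with $\|f_1\|_{\gamma,Q}\le C_0\lambda$ and $\|f_2\|_{1,Q}\le\varepsilon\lambda$.
\end{description}
Let $[w]_{\A_\infty}=(C_w,\nu)$, $0<q<\gamma\nu$ and $0<s\le\infty$. If $\varepsilon\le\varepsilon_0(N,\gamma,C_0,q,s,[w]_{\A_\infty})$, then
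$$\|\M f\|_{L^{q,s}_w(\Omega_T)}\le C\|\M g\|_{L^{q,s}_w(\Omega_T)},$$
where $C$ depends on the same quantities as $\varepsilon_0$ and on $C_1,\delta_1$.
\end{lemma}

\begin{proof}
The cylinders $\tilde Q_\rho$ are the balls of the metric $d=\max\{|x-x'|,\sqrt{2|t-t'|}\}$. Let $\delta_2=\min\{\delta_1,1/C_1\}$ and $\Lambda>2\cdot6^{N+2}C_0$. For $\lambda>0$ put
$$O_\lambda=\{\M f>\lambda\}\cap\Omega_T,\qquad E_\lambda=\{\M f>\Lambda\lambda,\ \M g\le\delta_2\lambda\}\cap\Omega_T .$$
The set $O_\lambda$ is open. For $z\in E_\lambda$ let $\rho_z=\min\{r_0,d(z,\Omega_T\setminus O_\lambda)\}>0$. Then $\tilde Q_{\rho_z}(z)\cap\Omega_T\subset O_\lambda$, and
\begin{equation}\label{avg}
\fint_{\tilde Q_\rho(z)}f\le3^{N+2}\lambda\qquad\forall\rho\ge\rho_z .
\end{equation}
Indeed, if $\rho_z=r_0$ this follows from (H1). Otherwise $\tilde Q_\rho(z)\subset\tilde Q_{3\rho}(z')$ for some $z'$ with $\M f(z')\le\lambda$.

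By Vitali's lemma there are points $z_i=(x_i,t_i)\in E_\lambda$ such that the cylinders $\tilde Q^i=\tilde Q_{\rho_{z_i}}(z_i)$ are disjoint and the $5\tilde Q^i$ cover $E_\lambda$. By \eqref{avg},
$$\M f\le\max\{\M(f\chi_{10\tilde Q^i}),\,6^{N+2}\lambda\}\quad\text{on }5\tilde Q^i.$$
Take $\rho=10\rho_{z_i}$ and $t_0=\min\{t_i+\rho^2/2,T\}$. Then $10\tilde Q^i\cap\Omega_T\subset Q_\rho(x_i,t_0)$ and $Q_{60\rho}(x_i,t_0)\subset\tilde Q_{120\rho}(z_i)$. So (H2) applies at the level $6^{N+2}\lambda$. The weak type $(\gamma,\gamma)$ and $(1,1)$ bounds for $\M$ give
$$|E_\lambda\cap5\tilde Q^i|\le C(\Lambda^{-\gamma}+\varepsilon)|\tilde Q^i|,$$
where $\Lambda^{-\infty}=0$ and $C=C(N,\gamma,C_0)$.

Since $\rho_{z_i}\le r_0$, we have $|\tilde Q^i\cap\Omega_T|\ge c(N)|\tilde Q^i|$. Hence $w(5\tilde Q^i)\le Cw(\tilde Q^i\cap\Omega_T)$, by a standard property of $\A_\infty$ weights \cite[Chapter V]{St}. Summing over $i$, we find
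$$w(E_\lambda)\le C(\Lambda^{-\gamma}+\varepsilon)^\nu w(O_\lambda).$$

Let $I(L)$ be the norm of $\lambda w(O_\lambda)^{1/q}$ in $L^s((0,L),d\lambda/\lambda)$. It is finite because $w(\Omega_T)<\infty$. The last inequality gives
$$I(\Lambda L)\le C\Lambda(\Lambda^{-\gamma}+\varepsilon)^{\nu/q}I(L)+C\Lambda\delta_2^{-1}\|\M g\|_{L^{q,s}_w(\Omega_T)},$$
with $C$ independent of $\Lambda,\varepsilon,\delta_1,C_1$. As $q<\gamma\nu$, we can choose first $\Lambda$ and then $\varepsilon_0$ so that the coefficient of $I(L)$ is at most $1/2$. We absorb this term and let $L\to\infty$.
\end{proof}

For $a\in\E$ and $F\in L^2(\Omega_T,\R^N)$, let $\T_aF$ be the gradient of the energy solution of \eqref{L} in $\Omega_T$. The next lemma provides (H1).

\begin{lemma}\label{large}
Suppose that $p=2$, or that $p<2$ and $\T_a$ is bounded on $L^{p_1}$ for some $1<p_1<p$. Then (H1) holds for $f=|\T_aF|^p$ and $g=|F|^p$, for all $F\in L^p$. The constant $C_1$ depends only on $N,\Lambda_0,k,p,T_0/R_0$ and, when $p<2$, on $p_1$ and the $L^{p_1}$ norm of $\T_a$.
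\end{lemma}

\begin{proof}
Fix $z=(x_0,t_0)\in\Omega_T$ and let $\psi(x)=-|x-x_0|/\sqrt T$. For $F\in L^2$, testing \eqref{L} with $e^{2\psi}u$ and applying Gronwall's lemma gives $\|e^\psi\T_aF\|_{L^2}\le C\|e^\psi F\|_{L^2}$.

Let $\rho\ge\sqrt T$ and $U_j=B_{2^j\rho}(x_0)\times(0,T)$. For $j\ge1$, the operator $\chi_{U_0}\T_a\chi_{U_{j+1}\setminus U_j}$ then has norm at most $Ce^{-2^j}$ on $L^2$. By interpolation, its norm on $L^p$ is at most $Ce^{-c2^j}$. Since $U_j\subset\tilde Q_{2^{j+1}\rho}(z)$,
$$\|\T_aF\|_{L^p(U_0)}\le C\sum_{j\ge0}e^{-c2^j}\|F\|_{L^p(U_{j+1})}\le C\big(\rho^{N+2}\M g(z)\big)^{1/p}.$$
This is (H1) for $\rho\ge\sqrt T$. For $r_0\le\rho<\sqrt T$, use the case $\rho=\sqrt T$ and the bound $\sqrt T/r_0\le600(1+T_0/R_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}b]
The case $r=2$ is classical.

\textbf{Step 1: $r>2$.} Fix $r<r_1<1+1/k$. Let $u$ be the energy solution, $f=|\nabla u|^2$ and $g=|F|^2$. Lemma \ref{large} gives (H1). In the setting of (H2), let $v$ be the energy solution with datum $F\chi_{\Omega_T\setminus Q^*}$. The energy estimate gives $\|\nabla u-\nabla v\|_{2,Q^*}^2\le C\delta_1\lambda$, and so $\|\nabla v\|_{1,Q^*}\le C\lambda^{1/2}$.

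Apply Lemma \ref{comp} with $A_0=a\zeta$, and then Lemma \ref{intlin} or \ref{flat}. We obtain
$$\|\nabla v-\nabla V\|_{2,Q_R}^2\le C\delta^\sigma\lambda,\qquad\|\nabla V\|^2_{r_1,Q_{R/2}}\le C\lambda .$$
Thus (H2) holds with $f_1=2|\nabla V|^2$, $f_2=2|\nabla u-\nabla V|^2$, $\gamma=r_1/2$ and $\varepsilon=C(\delta^\sigma+\delta_1)$. Choose $\delta$ and $\delta_1$ small, and use Lemma \ref{good} with $w\equiv1$, $\nu=1$ and $q=s=r/2$. The maximal theorem gives the estimate. Uniqueness holds already among energy solutions.

\textbf{Step 2: $r<2$.} The adjoint of $\T_a$ is conjugate, by time reversal, to the operator associated with the transpose $a^{\top}(x,T-t)$, which belongs to $\E$. Since $2<r'<1+1/k$, Step 1 shows that $\T_a$ is bounded on $L^r$. Existence and the estimate follow by approximating $F$.

For uniqueness, let $u\in L^r(0,T;W^{1,r}_0(\Omega))$ solve \eqref{L} with $F=0$. Given $G\in C_c^\infty(\Omega_T,\R^N)$, Step 1 provides $\varphi\in L^{r'}(0,T;W^{1,r'}_0(\Omega))$ with
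$$-\varphi_t=\dv(a^\top\nabla\varphi+G),\qquad\varphi(T)=0 .$$
Extend $\varphi$ by zero for $t>T$. Let $(\cdot)^\epsilon$ denote a smooth average in time over $(t+\epsilon/2,t+\epsilon)$. By density, $\varphi^\epsilon$ is an admissible test function for $u$. This gives
$$\iint\langle a\nabla u,\nabla\varphi^\epsilon\rangle=\iint\langle(a^\top\nabla\varphi+G)^\epsilon,\nabla u\rangle .$$
Letting $\epsilon\to0$, we find $\iint\langle G,\nabla u\rangle=0$. Hence $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We take $\delta$ so small that Theorem \ref{T4}b applies with the exponents $p$ and $p_1=(1+k+p)/2$.

\textbf{Step 1: the estimate.} Let $u\in L^p(0,T;W^{1,p}_0(\Omega))$ be a weak solution. By Lemma \ref{alg}, $A(x,t,\nabla u)=a\nabla u$ for some $a\in\E$. By the uniqueness in Theorem \ref{T4}b, $\nabla u=\T_aF$. So $f=|\nabla u|^p$ and $g=|F|^p$ satisfy (H1), by Lemma \ref{large}.

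We verify (H2) with $\gamma=\infty$. Let $\ell=\lambda^{1/p}$ and $\beta\in(0,1)$. Choose $G\in L^2(\Omega_T,\R^N)$, vanishing in $Q^*$, with $\|F-G\|_{L^p}^p\le2\delta_1\lambda|Q^*|$. Let $v$ be the energy solution of \eqref{L} with datum $G$. By Theorem \ref{T4}b we can fix $\delta_1=\delta_1(\text{data},p,\beta,T_0/R_0)$ so that
\begin{equation}\label{uv}
\|\nabla u-\nabla v\|_{p,Q^*}\le\beta\ell .
\end{equation}
In particular $\|\nabla v\|_{1,Q^*}\le2\ell$. The remaining constants in the verification of (H2) depend only on the data.

Apply Lemma \ref{comp} with $A_0=\overline A_{B_R(y)}$. By Lemma \ref{intlip} or \ref{flat}, the resulting function $V$ satisfies
\begin{equation}\label{Vlip}
\|\nabla V\|_{L^\infty(Q_{R/2})}\le C\ell .
\end{equation}
Put $\Theta=\Theta(A,B_R(y))$ and $m=\min\{|\nabla v|,|\nabla u-\nabla v|\}$. Define $\zeta=\nabla u$ where $|\nabla u-\nabla v|\le|\nabla v|$, and $\zeta=\nabla v$ elsewhere. Then
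$$|\zeta-\nabla v|\le m,\qquad|\zeta|\le2|\nabla v|,\qquad|a\nabla v-A_0(t,\zeta)|\le C(m+\Theta|\nabla v|).$$
On the first set, the last inequality follows from $a\nabla u=A(x,t,\nabla u)$. On the second set, it follows from $m=|\nabla v|$. Now apply \eqref{mono} for $A_0$ to the pair $\zeta,\nabla V$. This gives
$$\Lambda_2|\nabla v-\nabla V|^2\le\langle a\nabla v-A_0(t,\nabla V),\nabla v-\nabla V\rangle+C(m+\Theta|\nabla v|)(|\nabla v|+|\nabla V|).$$

By \eqref{uv} and \eqref{strip}, we have $\|m\|_{1,Q_R}\le C\beta\ell$ and $\|m\|_{\theta,Q_R}\le C\ell$. Interpolation gives $\|m\|_{2,Q_R}\le C\beta^\sigma\ell$. Also, since $\Theta\le2\Lambda_1$ and $[A]^{R_0}\le\delta$,
$$\|\Theta|\nabla v|\|_{2,Q_R}\le\|\Theta\|_{1/\sigma,Q_R}\|\nabla v\|_{\theta,Q_R}\le C\delta^\sigma\ell .$$
Together with Lemma \ref{comp}, these bounds yield
\begin{equation}\label{vV}
\|\nabla v-\nabla V\|_{2,Q_R}^2\le C(\delta^\sigma+\beta^\sigma)\ell^2 .
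\end{equation}
By \eqref{uv}, \eqref{Vlip} and \eqref{vV}, condition (H2) holds with $f_1=2|\nabla V|^p$, $f_2=2|\nabla u-\nabla V|^p$, a constant $C_0$ depending only on the data, and
$$\varepsilon=C(\delta^\sigma+\beta^\sigma)^{p/2}.$$
We choose $\delta$ and $\beta$ so that $\varepsilon\le\varepsilon_0$; this choice does not involve $T_0/R_0$. Lemma \ref{good} gives \eqref{main}.

\textbf{Step 2: uniqueness.} Assume \eqref{dist2}. By Lemma \ref{alg}, the difference of two solutions solves \eqref{L} with $F=0$ and some $a\in\E$. It vanishes by Theorem \ref{T4}b.

\textbf{Step 3: existence.} We may assume $p<2$. We use a truncated div-curl argument in the spirit of \cite{BDS}. Let $u_n$ be the energy solution of \eqref{P} with datum $F_n=F\chi_{\{|F|\le n\}}$. Write $b_n=A(x,t,\nabla u_n)=a_n\nabla u_n$ with $a_n\in\E$. Let $v_n^j$ be the energy solution of \eqref{L} with coefficient $a_n$ and datum $F_j$. By Theorem \ref{T4}b, $\nabla u_n$ is bounded in $L^p$, and
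$$\sup_{n\ge j}\|\nabla u_n-\nabla v_n^j\|_{L^p}\to0\quad\text{as }j\to\infty .$$
Put $g_n=\langle b_n,\nabla u_n\rangle\ge0$. Along a diagonal subsequence, for all $j,L\in\mathbb N$,
\begin{gather*}
\nabla u_n\rightharpoonup\nabla u,\qquad b_n\rightharpoonup b,\qquad|\nabla u_n-\nabla v_n^j|\rightharpoonup Z^j\qquad\text{in }L^p,\\
\nabla v_n^j\rightharpoonup\nabla v^j,\qquad a_n\nabla v_n^j\rightharpoonup b^j,\qquad\min\{g_n,L\}\rightharpoonup g^L\qquad\text{in }L^2 .
\end{gather*}
Moreover $Z^j\to0$ in $L^p$, and $|\nabla u-\nabla v^j|+|b-b^j|\le CZ^j$. It suffices to prove that $b=A(x,t,\nabla u)$.

By the Aubin--Lions lemma, $v_n^j\to v^j$ in $L^2$. For $\phi\in C_c^\infty(\Omega_T)$, test the equation of $v_n^j$ with $\phi v_n^j$, and the limit equation with $\phi v^j$. This shows that $\langle a_n\nabla v_n^j,\nabla v_n^j\rangle\to\langle b^j,\nabla v^j\rangle$ in distributions. Since $\zeta\mapsto\langle a_n\zeta,\zeta\rangle^{1/2}$ is a norm,
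$$\min\{g_n,L\}\le\langle a_n\nabla v_n^j,\nabla v_n^j\rangle+C\sqrt L\,|\nabla u_n-\nabla v_n^j| .$$
Let $n\to\infty$, and then $j\to\infty$ along a subsequence on which $Z^j\to0$ a.e. We obtain $g^L\le\langle b,\nabla u\rangle$ a.e.

Fix $M>0$, let $S=\{|\nabla u|\le M\}\cap\Omega_T$, and put
$$e_n=\min\{g_n,L\}-\langle b_n,\nabla u\rangle-\langle A(x,t,\nabla u),\nabla u_n-\nabla u\rangle .$$
By the previous paragraph, $\lim_n\iint_Se_n\le0$. On $\{g_n\le L\}$, condition \eqref{mono} gives $e_n\ge\Lambda_2|\nabla u_n-\nabla u|^2$. On $S\cap\{g_n>L\}$, we have $|\nabla u_n|\ge c\sqrt L$ and $e_n\ge-C_M(1+|\nabla u_n|)$. Therefore
$$\limsup_n\iint_{S\cap\{g_n\le L\}}|\nabla u_n-\nabla u|^2\le C_ML^{(1-p)/2},\qquad|\{g_n>L\}|\le CL^{-p/2}.$$
Letting $L\to\infty$ and then $M\to\infty$, we see that $\nabla u_n\to\nabla u$ in measure. By Vitali's theorem, $b=A(x,t,\nabla u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
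Muckenhoupt classes are open \cite[Chapter V]{St}. So there is $p$ with $1+k<p<\min\{2,q\}$ and $w\in\A_{q/p}$, where $p$ and $[w]_{\A_{q/p}}$ are controlled by $N,k,q$ and $[w]_{\A_{q/(1+k)}}$. Openness and H\"older's inequality also give $L^{q,s}_w(\Omega_T)\subset L^p(\Omega_T)$. Finally, $\M$ is bounded on $L^{q/p,s/p}_w$. The assertions follow from Theorem \ref{T1} with the Lorentz exponents $(q/p,s/p)$.
\end{proof}

\section{Failure of the estimates at and below the critical exponent}

We recall a standard fact; see \cite[Lemma 3.2]{MS}. A \emph{laminate of finite order} is a probability measure on $\R^{2\times2}$ obtained from a Dirac mass by splitting an atom, finitely many times, into two atoms with the same barycentre whose difference has rank one. If such a measure $\mu$ has barycentre $0$ and $H$ is continuous, then $\int H\,d\mu$ is a limit of integrals $\int_{(0,1)^2}H(D\phi)$ with $\phi\in C_c^\infty((0,1)^2,\R^2)$.

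\begin{proof}[Proof of Theorem \ref{T3}]
Rescaling time, we take $\Lambda_0=1$. We have $A(\zeta)-A(\xi)=\operatorname{diag}(\alpha,1,\dots,1)(\zeta-\xi)$ for some $\alpha\in[1/K,K]$. This gives all the structure conditions.

\textbf{a.} Suppose that $\|\nabla u\|_{L^p}^p\le C_*\|F\|_{L^p}^p$ for some $1<p\le1+k$. For $X\in\R^{2\times2}$ put
$$H(X)=C_*\big|(X_{22}-\Phi(X_{11}),\,-X_{21}-X_{12})\big|^p-|(X_{11},X_{12})|^p .$$
Let $\phi\in C_c^\infty((0,1)^2,\R^2)$, extended periodically, and let $0\le\eta\in C_c^\infty(\Omega_T)$ with $\eta\not\equiv0$. With $x'=(x_1,x_2)$, define
\begin{gather*}
u=\epsilon\eta\,\phi^1(x'/\epsilon),\qquad\Psi=\epsilon\eta\,\phi^2(x'/\epsilon),\\
F=(\partial_2\Psi,-\partial_1\Psi,0,\dots,0)+e_1\int_{-\infty}^{x_1}u_t\,dy_1-A(\nabla u).
\end{gather*}
Then $u$ solves \eqref{P}. The integral term is $O(\epsilon)$, and $A$ is Lipschitz and positively homogeneous. So, uniformly in $\Omega_T$,
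$$C_*|F|^p-|\nabla u|^p=\eta^pH(D\phi(x'/\epsilon))+O(\epsilon).$$
Letting $\epsilon\to0$ gives $\int_{(0,1)^2}H(D\phi)\ge0$. Hence $\int H\,d\mu\ge0$ for every laminate of finite order with barycentre $0$.

For $(\xi,b)\in\R^2$, let $h(\xi,b)$ be the infimum of $\int H\,d\mu$ over laminates of finite order with barycentre $\operatorname{diag}(\xi,b)$. The function $h:\R^2\to[-\infty,\infty)$ is separately convex and positively $p$-homogeneous. It satisfies
$$h(0,0)\ge0,\qquad h(\xi,\Phi(\xi))\le-|\xi|^p .$$
It is finite, because by separate convexity a single value $-\infty$ would spread to the whole plane.

The function $b\mapsto b^ph(0,1)$ is convex on $(0,\infty)$ and $p>1$, so $h(0,1)\ge0$. The point $(0,1)$ lies between $(-1,1)$ and $(1/K,1)$, and $h(1/K,1)\le-K^{-p}$. It follows that $h(-1,1)>0$.

For small $\epsilon>0$, consider the horizontal and vertical splittings
\begin{align*}
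(-1,1)&=\alpha\,(1/K,1)+(1-\alpha)(-1-\epsilon,1),&\alpha&=\frac{\epsilon}{1+1/K+\epsilon},\\
(-1-\epsilon,1)&=\alpha'(1+\epsilon)(-1,-1/K)+(1-\alpha')(1+\epsilon)(-1,1),&\alpha'&=\frac{\epsilon}{(1+\epsilon)(1+1/K)}.
\end{align*}
Since $h(-1,-1/K)\le0$, they give
$$h(-1,1)\le-\alpha K^{-p}+(1-\alpha)(1-\alpha')(1+\epsilon)^ph(-1,1).$$
Both $\alpha$ and $\alpha'$ equal $\frac{1+k}2\epsilon+O(\epsilon^2)$. Comparing the terms of order $\epsilon$, we find
$$(1+k-p)\,h(-1,1)\le-\tfrac{1+k}{2}K^{-p}<0 .$$
This is impossible for $p\le1+k$.

\textbf{b.} On $\Omega_T$ we have $\M(|\nabla u|^p)\ge|\tilde Q_{2T_0}|^{-1}\|\nabla u\|_{L^p}^p$. Also $\|\M(|F|^p)\|_{L^{1,\infty}}\le C\|F\|^p_{L^p}$. So statement \textbf{b} implies statement \textbf{a}.

\textbf{c.} Rubio de Francia's theorem \cite[Theorem 3.9]{CMP} applies to the basis of parabolic cylinders. It says that if a family of pairs satisfies $\|f\|_{L^{r_1}_w}\le C([w]_{\A_{r_1}})\|g\|_{L^{r_1}_w}$ for one $r_1>1$ and all $w\in\A_{r_1}$, then it satisfies $\|f\|_{L^r}\le C\|g\|_{L^r}$ for all $1<r<\infty$. Apply it to the pairs $(|\nabla u|^p,|F|^p)$, with $r_1=q/p$ and $r=(1+k)/p$. Statement \textbf{c} then implies statement \textbf{a} with the exponent $1+k$.
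\end{proof}

The corner of $\Phi$ plays no role. One may replace $\Phi$ by a smooth function at bounded distance from it, vanishing at $0$ and with derivative in $[1/K,K]$, and multiply the solutions above by large constants.

\end{document}
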